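\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title[Incompressible current-vortex sheets]{A short proof of the a priori estimate for 3D incompressible current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulombel, Morando, Secchi and Trebeschi proved that smooth current-vortex sheets in ideal incompressible magneto-hydrodynamics obey an $H^3$ estimate without loss of derivatives when the initial front is stable and nearly flat. We give a short and elementary proof of their theorem. After multiplication by the cofactor matrix of the change of variables, the pressure can be handled by Green's formula on the whole domain. This removes the two most delicate parts of the original argument: the elliptic transmission problem and the estimate of integrals over the front. What remains is one weighted $L^2$ estimate for two transport equations.
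\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Eulerian description}

The velocity $u$, magnetic field $H$ and total pressure $q$ of an ideal incompressible plasma of constant density satisfy
\begin{equation}\label{euler}
\begin{cases}
\dt u+(u\cdot\nabla)u-(H\cdot\nabla)H+\nabla q=0,\\
\dt H+(u\cdot\nabla)H-(H\cdot\nabla)u=0,\\
\dive u=\dive H=0.
\end{cases}
\end{equation}
The plasma fills the slab $\Omega:=\T^2\times(-1,1)$, whose points are written $x=(x',x_3)$, and $u_3=H_3=0$ on the walls $\Gamma_\pm:=\{x_3=\pm1\}$. A \emph{current-vortex sheet} consists of an unknown front $\{x_3=f(t,x')\}$ and of smooth solutions $(u^\pm,H^\pm,q^\pm)$ of \eqref{euler} above and below it. They are coupled on the front by
\begin{equation*}
\dt f=u^\pm\cdot N,\qquad H^\pm\cdot N=0,\qquad [q]=0,
\end{equation*}
where $N=(-\partial_1f,-\partial_2f,1)$ and $[g]:=g^+-g^-$.

\subsection{The formulation in the fixed domain}

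Let $\Omega^\pm:=\Omega\cap\{\pm x_3>0\}$ and $\Gamma:=\{x_3=0\}$. A pair of functions $g^\pm$ on $\Omega^\pm$ is regarded as one function $g$, and \emph{its derivatives are always taken on each side separately}. We write $H^m$ for $H^m(\Omega^+)\times H^m(\Omega^-)$, $\|\cdot\|_m$ for its Hilbert norm, and $|\cdot|_s$ for the norm of $H^s(\T^2)$. The symbol $\dbar^\alpha$ stands for $\partial_1^{\alpha_1}\partial_2^{\alpha_2}$, and repeated indices $i,j$ are summed.

The theorem of \cite{CMST} is stated in coordinates built from a lifting of the front that goes back to Lannes \cite{lannes}. Fix $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and put
\begin{equation}\label{lift}
\psi(x):=(1-x_3^2)\sum_{k\in\Z^2}\chi(|k|x_3)\,\widehat f(k)\,{\rm e}^{2i\pi k\cdot x'} .
\end{equation}

\begin{lemma}\label{lem:lift}
For every integer $m\ge1$ we have $\|\psi\|_{H^m(\Omega)}\le C_m|f|_{m-0.5}$. Moreover $\psi=f$ on $\Gamma$ and $\psi=0$ on $\Gamma_\pm$.
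\end{lemma}

The short proof is given in Section \ref{sec:lift}. When $f$ depends on $t$, the lifting commutes with $\dt$. If $|f|_{2.5}$ is small, then $|\nabla\psi|\le1/2$, so that $\Psi(t,x):=(x',x_3+\psi(t,x))$ is a diffeomorphism of $\Omega$ sending $\Gamma$ to the front. Define $J:=1+\partial_3\psi$, $N:=(-\partial_1\psi,-\partial_2\psi,1)$ and
\begin{equation}\label{defa}
a:=\begin{pmatrix}J&0&0\\0&J&0\\-\partial_1\psi&-\partial_2\psi&1\end{pmatrix},
\qquad A:=\frac aJ=(D\Psi)^{-1}.
\end{equation}
The components $A_{ji}\partial_j$ of $A^T\nabla$ are the Eulerian derivatives written in the new coordinates. In particular they commute with each other. With
\[
(v,B,Q):=(u,H,q)\circ\Psi,\qquad \tilde v:=Av-(0,0,\dt\psi/J),\qquad \tilde B:=AB,
\]
the problem becomes
\begin{equation}\label{mhd}
\begin{cases}
\dt v+(\tilde v\cdot\nabla)v-(\tilde B\cdot\nabla)B+A^T\nabla Q=0&\text{in }\Omega^\pm,\\
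\dt B+(\tilde v\cdot\nabla)B-(\tilde B\cdot\nabla)v=0&\text{in }\Omega^\pm,\\
(A^T\nabla)\cdot v=(A^T\nabla)\cdot B=0&\text{in }\Omega^\pm,\\
\dt f=v^\pm\cdot N,\quad B^\pm\cdot N=0,\quad [Q]=0&\text{on }\Gamma,\\
v_3=B_3=0&\text{on }\Gamma_\pm,
\end{cases}
\end{equation}
with initial data $(v_0,B_0,f_0)$.

\subsection{The main result}

\subsubsection{The stability conditions}

The linear stability of planar sheets was settled by Syrovatskii \cite{syrovatskii} and Axford \cite{axford}. The interior of the stable region is given by
\begin{equation}\label{weak}
|H^+\times[u]|^2+|H^-\times[u]|^2<2\,|H^+\times H^-|^2 .
\end{equation}
Trakhinin \cite{trakhinin1,trakhinin2} introduced a symmetrizer which gives energy estimates for the linearized problem under the stronger condition
\begin{equation}\label{strong}
\max\big(|H^+\times[u]|,\,|H^-\times[u]|\big)<|H^+\times H^-| .
\end{equation}
Coulombel, Morando, Secchi and Trebeschi \cite{CMST} used it to obtain a closed estimate for the nonlinear problem, which is Theorem \ref{main} below.

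Later work goes further with heavier tools. Sun, Wang and Zhang \cite{SWZ} proved local well-posedness under \eqref{weak} and without flatness. They rely on a wave equation for the front, on the paralinearization of Dirichlet--Neumann operators and on the solution of div-curl systems. Liu and Xin \cite{LX} treated fronts that are not graphs through the evolution of the mean curvature. Zhang \cite{zhang} justified the incompressible limit by a paradifferential approach. Our concern is only the estimate of \cite{CMST}, and we need none of these tools.

\subsubsection{The statement}

\begin{theorem}[\cite{CMST}]\label{main}
Let $0<\delta_0\le1/2$ and $R>0$. There are positive constants $\eps_1,T_0,C_1$, depending only on $\delta_0$ and $R$, with the following property. Let $(v,B,Q)\in C([0,T];H^4)$ and $f\in C([0,T];H^{4.5}(\T^2))$ solve \eqref{mhd}, with $\int_\Omega Q\dx=0$ at all times. Assume that, at every point of $\Gamma$,
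\begin{equation*}
|B_0^+\times B_0^-|\ge\delta_0,\qquad
\max_\pm|B_0^\pm\times[v_0]|\le(1-\delta_0)\,|B_0^+\times B_0^-|,
\end{equation*}
and that $\|v_0\|_3+\|B_0\|_3+|f_0|_{3.5}\le R$ and $|f_0|_{2.5}\le\eps_1$. Then, for $0\le t\le\min\{T,T_0\}$,
\begin{equation*}
\|v(t)\|_3+\|B(t)\|_3+\|Q(t)\|_3+|f(t)|_{3.5}\le C_1,\qquad |f(t)|_{2.5}\le2\eps_1 .
\end{equation*}
\end{theorem}

The proof gives an $\eps_1$ that is independent of $\delta_0$ and $R$.

\subsubsection{Strategy of the proof}

Several ideas are taken from earlier work. From \cite{trakhinin1,trakhinin2} comes the choice of a function $\lambda$, with $|\lambda|<1$, for which $v-\lambda B$ has no jump, together with the associated quadratic form. From \cite{CMST} come the recovery of $\nabla f$ from $B^\pm$, and the control of the $H^3$ norm by tangential derivatives and the curl. The simplification consists of three changes.

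\begin{enumerate}
\item In \cite{CMST} the pressure is estimated by deriving a transmission problem, computing the jump of the normal derivative, and proving $H^1$, $H^2$ and $H^3$ elliptic estimates in turn. We use instead that $\dt(av)$ is orthogonal to $\nabla Q$ in $L^2(\Omega)$, and that this remains true after tangential differentiation.

\item In \cite{CMST} the pressure contributes to the energy an integral over $\Gamma$, which is estimated through $H^{-0.5}$--$H^{0.5}$ duality and fractional product laws. We correct the field that multiplies $\nabla\dbar^\alpha Q$ by a term bounded in $H^1$, so that its normal component has no jump. No integral over $\Gamma$ is left.

\item In the Els\"asser variables $v\pm B$, Trakhinin's symmetrizer becomes a pair of scalar weights. One transport identity then replaces the two separate energy estimates of \cite{CMST}.
\end{enumerate}

The tools behind these changes are classical. The Piola transform $v\mapsto av$ has long been used for viscous flows in moving domains, see for instance \cite{beale}. Piola's identity also appears in a remark of \cite{CMST}, where it serves to check a compatibility condition. The variables $v\pm B$ are due to Els\"asser \cite{elsasser}, and were applied to current-vortex sheets in \cite{SWZ,CL}.

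Besides the Sobolev imbeddings, the trace theorem and Poincar\'e's inequality, we use one fact without proof. On $\T^2$ or $\Omega^\pm$, if $s$ exceeds half the dimension, then $H^s$ is an algebra, and the $H^s$ norm of $1/g$ is bounded in terms of that of $g$ and of a positive lower bound for $|g|$. See for instance \cite[Appendix C]{BS}.

\section{Preliminary estimates}

\subsection{Products and vector fields}

Throughout, $C$ denotes a numerical constant and $[\,\cdot\,;\cdot\,]$ a commutator. Since $H^2\subset L^\infty$ and $H^1\subset L^4$, we have $\|\partial^\beta g\,\partial^\gamma h\|_0\le C\|g\|_2\|h\|_2$ whenever $|\beta|+|\gamma|\le2$. Expand by Leibniz' rule and apply this bound to the pairs $(\nabla g,h)$ and $(\nabla g,\nabla h)$. For $1\le|\alpha|\le3$ and $|\beta|\le2$ we obtain
\begin{gather}
\|[\partial^\alpha;g]h\|_0+\|[\partial^\beta;g]\nabla h\|_0\le C\|g\|_3\|h\|_2,\label{com1}\\
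\|\partial^\alpha(gh)-g\,\partial^\alpha h-(\partial^\alpha g)\,h\|_1\le C\|g\|_3\|h\|_3.\label{com2}
\end{gather}

Every vector field $X$ satisfies
\[
\partial_3X=\big(\partial_1X_3+(\curl X)_2,\ \partial_2X_3-(\curl X)_1,\ \dive X-\partial_1X_1-\partial_2X_2\big).
\]
Using this identity to remove normal derivatives one at a time, we get for $m=2,3$
\begin{equation}\label{divcurl}
\|X\|_m\le C\Big(\sum_{|\alpha|\le m}\|\dbar^\alpha X\|_0+\|\dive X\|_{m-1}+\|\curl X\|_{m-1}\Big).
\end{equation}

We call $X\in H^1$ \emph{admissible} if $[X_3]=0$ on $\Gamma$ and $X_3=0$ on $\Gamma_\pm$. Adding Green's formulas on $\Omega^+$ and $\Omega^-$ gives
\begin{equation}\label{green}
\int_\Omega X\cdot\nabla P\dx=-\int_\Omega P\,\dive X\dx
\end{equation}
for every admissible $X$ and every $P\in H^1$ with $[P]=0$.

By \eqref{defa}, the columns of $a$ are divergence free: $\partial_ja_{ji}=0$. This is Piola's identity, and it gives $\dive(aX)=J\,(A^T\nabla)\cdot X$. Also $(aX)_3=X\cdot N$, and $N=(0,0,1)$ on $\Gamma_\pm$. Hence, for a solution of \eqref{mhd},
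\begin{equation}\label{piola}
av\text{ and }aB\text{ are admissible},\qquad \dive(av)=\dive(aB)=0 .
\end{equation}

\subsection{Uniform control on a time interval}

Fix a solution as in Theorem \ref{main} and a number $K>0$, to be chosen in Section \ref{sec:proof}. Put $n:=B^+\times B^-$ on $\Gamma$. Until that section we work on an interval $[0,T']$, $T'>0$, on which
\begin{equation}\label{boot}
\begin{gathered}
\|v\|_3+\|B\|_3\le K,\qquad |f|_{2.5}\le2\eps_1,\\
|n|\ge\frac{\delta_0}2\quad\text{and}\quad
\max_\pm\frac{|B^\pm\times[v]|}{|n|}\le1-\frac{\delta_0}2\quad\text{on }\Gamma .
\end{gathered}
\end{equation}
Constants that depend only on $K$ and $\delta_0$ are denoted by $C_K$.

Lemma \ref{lem:lift} gives $\|\nabla\psi\|_2\le C\eps_1$. Since $H^2$ is an algebra imbedded in $L^\infty$, for small $\eps_1$ we have
\begin{equation}\label{flat}
\frac12\le J\le\frac32,\qquad |N|\le2,\qquad \|A-I\|_2+\|aA^T-I\|_2\le C\eps_1 .
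\end{equation}
We shall decrease $\eps_1$ twice more, each time below a numerical constant.

The equation for $\dt f$ shows that $f\in C^1([0,T'];H^{3.5}(\T^2))$. Thus $\psi$ is continuous in time with values in $H^5(\Omega)$, and $C^1$ with values in $H^4(\Omega)$. By \eqref{defa} and \eqref{mhd},
\[
a,\ A,\ v,\ B\in C([0,T'];H^4)\cap C^1([0,T'];H^3).
\]
This regularity justifies all the computations below. The corresponding norms never enter the estimates.

\section{Estimate of the front}

On $\Gamma$, the vectors $B^+$, $B^-$ and $[v]$ lie in the plane orthogonal to $N$. The first two form a basis of this plane, because $n\ne0$. Therefore $n=n_3N$, and $[v]=\lambda^+B^+-\lambda^-B^-$ for unique scalars $\lambda^\pm(t,x')$. Taking cross products with $B^\mp$ gives $[v]\times B^\mp=\lambda^\pm n$. In view of \eqref{boot} and \eqref{flat}, we have on $\Gamma$
\begin{equation}\label{lambda}
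N=\frac n{n_3},\qquad \lambda^\pm=\frac{([v]\times B^\mp)_3}{n_3},\qquad |n_3|\ge\frac{\delta_0}4,
\end{equation}
and
\begin{equation}\label{lambdasmall}
|\lambda^\pm|=\frac{|B^\mp\times[v]|}{|n|}\le1-\frac{\delta_0}2 .
\end{equation}
Let $\lambda(t,x):=\lambda^\pm(t,x')$ for $x\in\Omega^\pm$. By construction,
\begin{equation}\label{w}
w:=v-\lambda B\quad\text{satisfies}\quad[w]=0 .
\end{equation}

The traces of $v^\pm$ and $B^\pm$ are bounded by $CK$ in the algebra $H^{2.5}(\T^2)$. So \eqref{lambda}, the bound $|f|_{2.5}\le2\eps_1$ and the equation $\dt f=v^+\cdot N$ give
\begin{equation}\label{front}
|f|_{3.5}+|\dt f|_{2.5}+|\lambda^\pm|_{2.5}\le C_K .
\end{equation}
By Lemma \ref{lem:lift} we then have $\|\psi\|_4+\|\dt\psi\|_3\le C_K$, whence
\begin{equation}\label{coef}
\|(J,a,A,\tilde v,\tilde B)\|_3+\|\dt(J,a,A)\|_2\le C_K .
\end{equation}

\section{Estimate of the total pressure}

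\subsection{The $H^3$ bound}

\begin{lemma}\label{lem:Q}
If $\eps_1$ is small enough, then $\|Q\|_3\le C_K$ on $[0,T']$.
\end{lemma}

\begin{proof}
Multiplying the first equation of \eqref{mhd} by $a$, we obtain $\dt(av)+\nabla Q=G$, where
\[
G:=(\dt a)v-a\big\{(\tilde v\cdot\nabla)v-(\tilde B\cdot\nabla)B\big\}+(I-aA^T)\nabla Q .
\]
Let $|\alpha|\le2$. By \eqref{piola} the field $\dbar^\alpha\dt(av)$ is admissible and divergence free. Since $[\dbar^\alpha Q]=0$, formula \eqref{green} shows that this field is orthogonal to $\nabla\dbar^\alpha Q$ in $L^2(\Omega)$. Thus
\[
\|\dbar^\alpha\nabla Q\|_0\le\|\dbar^\alpha G\|_0 .
\]
In addition, $\dive\nabla Q=\dive G$ and $\curl\nabla Q=0$. We apply \eqref{divcurl} with $m=2$, and then \eqref{flat} and \eqref{coef}:
\[
\|\nabla Q\|_2\le C\|G\|_2\le C_K+C\eps_1\|\nabla Q\|_2 .
\]
The last term is absorbed when $C\eps_1\le1/2$. Finally, $Q$ belongs to $H^1(\Omega)$ and has zero mean, so $\|Q\|_0\le C\|\nabla Q\|_0$.
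\end{proof}

The equations \eqref{mhd} now give $\|\dt v\|_2+\|\dt B\|_2\le C_K$. In particular $\dt v$ and $\dt B$ are bounded pointwise, up to the boundary. We differentiate \eqref{lambda} in time, and use \eqref{front} together with $H^{2.5}(\T^2)\subset C^1(\T^2)$. This yields the pointwise bounds
\begin{equation}\label{lip}
|\dt n|\le C_K\ \text{ on }\Gamma,\qquad
|\dt\lambda|+|\nabla\lambda|+|\nabla w|\le C_K\ \text{ in }\Omega^\pm .
\end{equation}

\subsection{The pressure term of highest order}

The integral in the next lemma contains four derivatives of $Q$, one more than we control. This is the only place where \eqref{w} is used.

\begin{lemma}\label{lem:key}
For $|\alpha|\le3$ we have, on $[0,T']$,
\[
\Big|\int_\Omega J\,(\dbar^\alpha v-\lambda\,\dbar^\alpha B)\cdot\dbar^\alpha(A^T\nabla Q)\dx\Big|\le C_K .
\]
\end{lemma}

\begin{proof}
Since $\|A^T\nabla Q\|_2\le C_K$, we may assume $|\alpha|=3$. By \eqref{com1}, the commutator $[\dbar^\alpha;A^T]\nabla Q$ is bounded by $C_K$ in $L^2$. It therefore suffices to bound
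\[
\int_\Omega a\,(\dbar^\alpha v-\lambda\,\dbar^\alpha B)\cdot\nabla\dbar^\alpha Q\dx .
\]
Apply \eqref{com2} to the products $av$ and $aB$. As $\lambda$ and $\nabla\lambda$ are bounded, we get
\[
a\,(\dbar^\alpha v-\lambda\,\dbar^\alpha B)=Y+r,\qquad \|r\|_1\le C_K,
\]
where
\[
Y:=\dbar^\alpha(av)-\lambda\,\dbar^\alpha(aB)-(\dbar^\alpha a)\,w\in H^1 .
\]
One integration by parts in $x'$ bounds the contribution of $r$ by $C\|r\|_1\|Q\|_3\le C_K$.

The third component of $Y$ is
\[
Y_3=\dbar^\alpha(v\cdot N)-\lambda\,\dbar^\alpha(B\cdot N)-w\cdot\dbar^\alpha N .
\]
On $\Gamma_\pm$ all three terms vanish. On either side of $\Gamma$ we have $Y_3=\dbar^\alpha\dt f-w\cdot\dbar^\alpha N$, which has no jump by \eqref{w}. Hence $Y$ is admissible. Moreover, by \eqref{piola} and Piola's identity,
\[
\dive Y=-\nabla\lambda\cdot\dbar^\alpha(aB)-(\dbar^\alpha a_{ji})\,\partial_jw_i .
\]
This is bounded by $C_K$ in $L^2$, by \eqref{coef} and \eqref{lip}. Formula \eqref{green} now bounds the contribution of $Y$ by $\|\dive Y\|_0\|\dbar^\alpha Q\|_0\le C_K$.
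\end{proof}

\section{Estimate of the velocity and magnetic field}

For $\sigma\in\{-1,1\}$, set
\[
z_\sigma:=v+\sigma B,\qquad c_\sigma:=\tilde v-\sigma\tilde B,\qquad \rho_\sigma:=\frac J2\,(1-\sigma\lambda).
\]
The index $\sigma$ is unrelated to the side of $\Gamma$. Adding and subtracting the evolution equations in \eqref{mhd} gives
\begin{equation}\label{elsasser}
(\dt+c_\sigma\cdot\nabla)z_\sigma=-A^T\nabla Q .
\end{equation}
The third component of $c_\sigma$ equals $(v\cdot N-\dt\psi-\sigma B\cdot N)/J$, so it vanishes on the whole boundary of $\Omega^+$ and of $\Omega^-$.

Write $\curl_A:=(A^T\nabla)\times$. Let $\mathcal L$ be the finite family formed by the operators $\dbar^\alpha$ with $|\alpha|\le3$ and $\partial^\beta\curl_A$ with $|\beta|\le2$. Our energy is
\[
E(t):=\sum_{L\in\mathcal L}\ \sum_{\sigma=\pm1}\int_\Omega\rho_\sigma\,|Lz_\sigma|^2\dx .
\]

\begin{lemma}\label{lem:E}
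If $\eps_1$ is small enough, there is a constant $C_0\ge1$, depending only on $\delta_0$, such that on $[0,T']$
\begin{equation}\label{equiv}
C_0^{-1}\big(\|v\|_3+\|B\|_3\big)^2\le E\le C_0\big(\|v\|_3+\|B\|_3\big)^2 .
\end{equation}
Moreover $|E'|\le C_K$ on $[0,T']$.
\end{lemma}

\begin{proof}
From $(A^T\nabla)\cdot z_\sigma=0$ and \eqref{flat} we get
\[
\|\dive z_\sigma\|_2+\|\curl z_\sigma-\curl_Az_\sigma\|_2\le C\eps_1\|z_\sigma\|_3 .
\]
For small $\eps_1$, inequality \eqref{divcurl} with $m=3$ then shows that $\|z_\sigma\|_3$ and $\sum_L\|Lz_\sigma\|_0$ are comparable, with numerical constants. By \eqref{flat} and \eqref{lambdasmall} we have $\delta_0/8\le\rho_\sigma\le3/2$. This proves \eqref{equiv}.

Now fix $\sigma$, drop it from the notation, and put $D:=\dt+c\cdot\nabla$. Since $c$ is tangent to the boundaries of $\Omega^\pm$, equation \eqref{elsasser} gives for each $L\in\mathcal L$
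\begin{equation}\label{transport}
\begin{aligned}
\frac{\rm d}{{\rm d}t}\int_\Omega\rho\,|Lz|^2\dx
={}&\int_\Omega\big(\dt\rho+\dive(\rho c)\big)|Lz|^2\dx+2\int_\Omega\rho\,Lz\cdot[D;L]z\dx\\
&-2\int_\Omega\rho\,Lz\cdot L(A^T\nabla Q)\dx .
\end{aligned}
\end{equation}
The first integral on the right is bounded by $C_K$, by \eqref{coef} and \eqref{lip}. For the second, we compute
\begin{align*}
[D;\dbar^\alpha]z&=-[\dbar^\alpha;c_j]\,\partial_jz,\\
[D;\partial^\beta\curl_A]z&=-[\partial^\beta;c_j]\,\partial_j\curl_Az+\partial^\beta[D;\curl_A]z .
\end{align*}
The commutators with $c_j$ are bounded by $C_K$ in $L^2$, by \eqref{com1}. So is the last term, because
\[
[D;A_{ji}\partial_j]=(DA_{ji})\,\partial_j-A_{ji}\,(\partial_jc)\cdot\nabla
\]
is a first order operator whose coefficients are bounded by $C_K$ in the algebra $H^2$.

It remains to add the pressure terms of \eqref{transport} for $\sigma=\pm1$. We have
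\[
\sum_{\sigma=\pm1}\rho_\sigma\,Lz_\sigma=J\,(Lv-\lambda\,LB).
\]
For $L=\dbar^\alpha$, the sum is thus bounded by Lemma \ref{lem:key}. For $L=\partial^\beta\curl_A$ it is zero, since the components of $A^T\nabla$ commute and hence $\curl_A(A^T\nabla Q)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $\eps_1$ so that \eqref{flat} and Lemmas \ref{lem:Q} and \ref{lem:E} hold. Neither $\eps_1$ nor $C_0$ depends on $K$, so we may take $K:=2C_0R$. By \eqref{front}, \eqref{lip} and Lemma \ref{lem:E}, there is $M=M(\delta_0,R)>0$ which bounds each of
\[
|E'|,\qquad|\dt f|_{2.5},\qquad\sup_\Gamma|\dt n|,\qquad\sup_\Gamma|\dt\lambda^\pm|
\]
on any interval $[0,T']$ where \eqref{boot} holds. Define
\[
T_0:=M^{-1}\min\{R^2,\ \eps_1/2,\ \delta_0/4\}.
\]

The inequalities \eqref{boot} are strict at $t=0$. The quantities in them are continuous in time, uniformly on $\Gamma$. Hence there is a largest $T'\in(0,\min\{T,T_0\}]$ such that \eqref{boot} holds on $[0,T']$. Integrating in time and using \eqref{equiv}, we find on this interval
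\begin{gather*}
\big(\|v\|_3+\|B\|_3\big)^2\le C_0\,(C_0R^2+R^2)<K^2,\qquad|f|_{2.5}\le\frac32\,\eps_1,\\
|n|\ge\frac34\,\delta_0,\qquad|\lambda^\pm|\le1-\frac34\,\delta_0 .
\end{gather*}
In view of the identity in \eqref{lambdasmall}, all the inequalities \eqref{boot} are still strict at $t=T'$. By continuity, $T'=\min\{T,T_0\}$. The estimates of the theorem now follow from \eqref{boot}, \eqref{front} and Lemma \ref{lem:Q}. \qed

\section{Proof of Lemma \ref{lem:lift}}\label{sec:lift}

Let $\phi$ denote the series in \eqref{lift}. Its term with $k=0$ is the constant $\widehat f(0)$. For $k\ne0$ and $\ell\ge0$, the substitution $s=|k|x_3$ gives
\[
\int_{-1}^1\big|\partial_3^\ell\big(\chi(|k|x_3)\big)\big|^2\,{\rm d}x_3\le|k|^{2\ell-1}\,\|\chi^{(\ell)}\|_{L^2(\R)}^2 .
\]
By Parseval's identity in $x'$, for $|\alpha|+\ell\le m$,
\[
\|\dbar^\alpha\partial_3^\ell\phi\|_{L^2(\Omega)}^2\le C_m\sum_{k\in\Z^2}(1+|k|^2)^{m-1/2}\,|\widehat f(k)|^2 .
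\]
Multiplication by $1-x_3^2$ is bounded on $H^m(\Omega)$, which proves the estimate. The values of $\psi$ on $\Gamma$ and $\Gamma_\pm$ are read off from \eqref{lift} when $f$ is a trigonometric polynomial. The general case follows by density. \qed

\end{document}
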